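# An elementary proof of the discrete maximal theorem for simplices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyall, Magyar, Newman and Woolfitt proved that the discrete maximal operator associated to a non-degenerate $k$-simplex in $\mathbb Z^d$ is bounded on $\ell^2(\mathbb Z^{dk})$ when $d\ge 2k+3$. Their proof rests on the transformation theory of Siegel theta functions and on reduction theory for the symplectic group. We give a short, self-contained proof that uses neither. It also gives boundedness on $\ell^p$ for all $p>d/(d-k-1)$.

## 1. Introduction

Let $\Delta=\{0,y_1,\dots,y_k\}\subset\mathbb Z^d$ be a non-degenerate simplex, so that its Gram matrix $T=(y_i\cdot y_j)$ is positive definite. For $n=\lambda^2\in\mathbb N$, the integer copies of $\lambda\Delta$ based at the origin form the set
$$S_n=\{M\in\mathbb Z^{d\times k}: M^tM=nT\}.$$
Put $D=dk$ and $\kappa=k(k+1)/2$, and identify $\mathbb Z^{d\times k}$ with $\mathbb Z^D$. For $f:\mathbb Z^D\to\mathbb C$ define
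$$B_nf(x)=\frac1{|S_n|}\sum_{M\in S_n}f(x+M),$$
with $B_n=0$ if $S_n$ is empty.

**Theorem.** *Let $k\ge1$ and $d\ge 2k+3$. Then*
$$\Big\|\sup_{n\ge1}|B_nf|\Big\|_{\ell^2(\mathbb Z^{dk})}\le C_{d,\Delta}\,\|f\|_{\ell^2(\mathbb Z^{dk})}.$$
*The same inequality holds on $\ell^p$ for every $p>d/(d-k-1)$, with a constant that also depends on $p$.*

### Previous work

For $k=1$ this is the discrete spherical maximal theorem of Magyar, Stein and Wainger [MSW]. For general $k$, the $\ell^2$ inequality is the main theorem of Lyall, Magyar, Newman and Woolfitt [LMNW1]. Theirs is the only proof I know of. Samanta's recent work on variational estimates [Sa] uses their single-scale estimate as an input, and records $\ell^p$ bounds for the maximal operator as an open question.

The proof in [LMNW1] uses:

1. the Siegel fundamental domain, Minkowski reduction, and the transformation law of Siegel theta functions;
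2. estimates for the resulting Farey dissection from [M, §5], including a separate estimate for the degenerate cusps;
3. a refined single-scale inequality involving $\operatorname{lcm}\{1,\dots,2^j\}$, proved with Kitaoka's Dirichlet series majorant [K, Lemma 1.4.9] and prime counting bounds;
4. the multi-scale argument of [LMNW2].

### What is new

The proof below uses none of these four ingredients. Its tools are Poisson summation, Minkowski's first theorem, the Hermite normal form, the eigenvalue Jacobian for symmetric matrices, and the Hardy–Littlewood maximal theorem.

* A short induction on a shortest lattice vector (Lemma 2) replaces the modular theory.
* The substitution $X\mapsto(X+aI)^{-1}$, for one of $k+1$ fixed integers $a$, removes the degenerate cusps (Lemma 3). Only ordinary rational symmetric matrices remain, and they are counted directly (Lemma 1).
* One square function handles all scales on a given major arc (Lemma 5). The refined single-scale inequality is therefore not needed, and we do not reprove it.

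As far as I know, the range $d/(d-k-1)<p<2$ is new for $k\ge2$. I do not claim that it is sharp.

Several ideas are borrowed. The Gaussian-weighted circle method is that of [MSW, LMNW1]. Factoring a major arc multiplier into arithmetic and continuous parts goes back to Bourgain [B] and to [MSW]. Bounding a theta sum by a Gaussian sum over a symplectic lattice is the method of Götze [G] and of [BGHM]. Bounds of the kind given by Lemma 2 were obtained through automorphy in [MW]. The convergence in Lemma 1 is classical; see [K]. Kim and Yeon [KY] also combine a moment bound with a pointwise saving on the minor arcs. They use homogeneous dynamics and treat smooth intersections of quadrics, whereas $M^tM=0$ is singular for $k\ge2$.

To normalise the averages we need the classical bound
$$|S_n|\gtrsim n^{D/2-\kappa}\qquad\text{whenever }S_n\neq\emptyset .\tag{1}$$
It goes back to Raghavan [R] and Kitaoka [K], and [LMNW1] quotes it as background. So that nothing rests on modular forms, the appendix derives (1) from our lemmas. A reader who grants (1) can skip the appendix.

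### Notation

Implied constants depend only on $d$, $\Delta$ and any fixed exponents. We write $e(t)=e^{2\pi it}$ and $\hat f(\xi)=\sum_x f(x)e(-x\cdot\xi)$. For matrices, $|\cdot|$ is the Euclidean norm of the entries and $\|\cdot\|$ is the operator norm.

Let $\mathrm{Sym}\cong\mathbb R^\kappa$ be the space of real symmetric $k\times k$ matrices, and write $\mathrm{Sym}(\mathbb Q)$, $\mathrm{Sym}(\mathbb Z)$, etc. for other coefficients. Let $\Omega\subset \mathrm{Sym}$ consist of the matrices with entries in $[-1,1]$. Up to a null set, it is a fundamental domain for $2\,\mathrm{Sym}(\mathbb Z)$. Let $\mathcal R$ be a set of representatives for $\mathrm{Sym}(\mathbb Q)/2\,\mathrm{Sym}(\mathbb Z)$.

For $X\in\mathrm{Sym}$ and real $\Lambda\ge1$, put
$$g_{X,\Lambda}(m)=\Lambda^{-k}e^{\pi i\,m\cdot Xm-\pi|m|^2/\Lambda^2}\quad(m\in\mathbb Z^k),\qquad \Theta_\Lambda(X)=\|\hat g_{X,\Lambda}\|_\infty^2 .$$
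Let $G_{X,\Lambda}(M)$ be the product of $g_{X,\Lambda}$ over the $d$ rows of $M$. It is $2\,\mathrm{Sym}(\mathbb Z)$-periodic in $X$, and $\|\hat G_{X,\Lambda}\|_\infty=\Theta_\Lambda(X)^{d/2}$. By Plancherel,
$$\|G_{X,\Lambda}*f\|_2\le\Theta_\Lambda(X)^{d/2}\|f\|_2. \tag{2}$$

## 2. Heights

For $R\in\mathrm{Sym}(\mathbb Q)$, let $\delta(R)$ be the index in $\mathbb Z^k$ of the lattice
$$L_R=\{u\in\mathbb Z^k:Ru\in\mathbb Z^k\}.$$
It depends only on $R$ modulo $\mathrm{Sym}(\mathbb Z)$, and $\delta(R)R$ is integral. If $U$ is a nonsingular integer matrix with $RU$ integral, then $U\mathbb Z^k\subset L_R$, so
$$\delta(R)\le|\det U|.\tag{3}$$

For $Y\in\mathrm{Sym}$ define the *height*
$$h(R,Y)=\delta(R)\,|\det(Y+iI)|.$$
Diagonalising $Y$ shows that $h(R,Y)\ge\delta(R)\ge1$ and $h(R,Y)^2\ge1+\|Y\|^2$.

**Lemma 1.** *If $s>k+1$, then $\displaystyle\sum_{R\in\mathcal R}\int_{\mathrm{Sym}}h(R,Y)^{-s}\,dY<\infty$.*

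*Proof.* The sum and the integral separate. In terms of the eigenvalues $t_j$ of $Y$, Lebesgue measure has density proportional to $\prod_{j<l}|t_j-t_l|$. Since $|t_j-t_l|\le|t_j+i|\,|t_l+i|$,
$$\int_{\mathrm{Sym}}|\det(Y+iI)|^{-s}\,dY\lesssim\Big(\int_{\mathbb R}|t+i|^{k-1-s}\,dt\Big)^k<\infty .$$

For the sum, write the Hermite basis of $L_R$ as
$$u_j=c_je_j+\sum_{l<j}a_{lj}e_l,\qquad 0\le a_{lj}<c_l,\qquad \delta(R)=c_1\cdots c_k.$$
For given $c_1,\dots,c_k$ there are $\prod_j c_j^{k-j}$ such bases. Fix one. Choose the entries $R_{rj}$, $r\le j$, in order of increasing $j$, and for each $j$ in order of increasing $r$. They must satisfy
$$(Ru_j)_r=c_jR_{rj}+\sum_{l<j}a_{lj}R_{rl}\in\mathbb Z .$$
By symmetry of $R$, each $R_{rl}$ in the last sum has already been chosen. So there are at most $c_j$ choices for $R_{rj}$ modulo $1$, and at most $\prod_jc_j^{\,j}$ choices for $R$ modulo $\mathrm{Sym}(\mathbb Z)$. Hence
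$$\sum_{R\in\mathcal R}\delta(R)^{-s}\le2^\kappa\sum_{c_1,\dots,c_k\ge1}(c_1\cdots c_k)^{k-s}<\infty.\qquad\square$$

The hypothesis $d\ge2k+3$ says exactly that $d/2>k+1$.

## 3. The exponential sum

On $\mathbb C^k$ let $\omega(v,v')=\operatorname{Im}(\bar v\cdot v')$. For a lattice $\mathcal L\subset\mathbb C^k$ of full rank $2k$, put
$$\rho(\mathcal L)=\sup_{z\in\mathbb C^k}\sum_{v\in\mathcal L}e^{-|v+z|^2}.$$

**Lemma 2.** *Suppose that $\mathcal L$ has covolume at most $1$ and that $\omega$ is integer-valued on $\mathcal L$. Then there are $v_1,\dots,v_k\in\mathcal L$, linearly independent over $\mathbb C$, such that $\omega(v_j,v_l)=0$ for all $j,l$ and*
$$\rho(\mathcal L)\le C_k\,|\det(v_1,\dots,v_k)|^{-1}.$$

*Proof.* We use induction on $k$, the case $k=0$ being trivial. Let $v_1$ be a shortest nonzero vector of $\mathcal L$. By Minkowski's theorem, $\alpha=|v_1|\lesssim1$. The statement is invariant under unitary maps, so we may assume $v_1=(\alpha,0,\dots,0)$.

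For $v\in\mathcal L$, the imaginary part of the first coordinate of $v$ is $\omega(v_1,v)/\alpha$. These numbers therefore form a group $\beta\mathbb Z$ with $\beta\ge1/\alpha$. Let $\mathcal L_0=\mathcal L\cap(\mathbb R\times\mathbb C^{k-1})$, and let $\mathcal L'$ be its projection to $\mathbb C^{k-1}$. The kernel of this projection is $\mathbb Zv_1$, so $\mathcal L'$ is a full lattice, and
$$\operatorname{covol}\mathcal L'=(\alpha\beta)^{-1}\operatorname{covol}\mathcal L\le1.$$
The projection preserves $\omega$ on $\mathcal L_0$. Thus the inductive hypothesis applies to $\mathcal L'$ and gives vectors $v_2',\dots,v_k'$. Lift them to $v_2,\dots,v_k\in\mathcal L_0$. Then all $\omega(v_j,v_l)$ vanish, and
$$\det(v_1,\dots,v_k)=\alpha\det(v_2',\dots,v_k').$$

Now sum $e^{-|v+z|^2}$ first along $\mathbb Zv_1$, then over $\mathcal L_0/\mathbb Zv_1\cong\mathcal L'$, and finally over $\mathcal L/\mathcal L_0\cong\beta\mathbb Z$. Since $\sum_{j\in\mathbb Z}e^{-(j\alpha+t)^2}\le1+\sqrt\pi/\alpha$ for every real $t$, and likewise with $\beta$, we get
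$$\rho(\mathcal L)\le(1+\sqrt\pi/\alpha)\,\rho(\mathcal L')\,(1+\sqrt\pi/\beta)\lesssim\alpha^{-1}\rho(\mathcal L').$$
This closes the induction. $\square$

Define the *major arcs* at scale $\Lambda$ by
$$\mathfrak M_\Lambda=\{R+\Lambda^{-2}Y:\ R\in\mathrm{Sym}(\mathbb Q),\ Y\in\mathrm{Sym},\ h(R,Y)^2\le\Lambda\}.$$

**Lemma 3.** *Let $X\in\Omega$ and $\Lambda\ge1$.*

*(a) There are $a\in\{k+1,\dots,2k+1\}$, $R\in\mathrm{Sym}(\mathbb Q)$ and $Y\in\mathrm{Sym}$ such that*
$$(X+aI)^{-1}=R+\Lambda^{-2}Y\qquad\text{and}\qquad\Theta_\Lambda(X)\lesssim h(R,Y)^{-1}.$$

*(b) If $X\notin\mathfrak M_\Lambda$, then $\Theta_\Lambda(X)\lesssim\Lambda^{-1/2}$.*

*Proof.* We begin with Weyl differencing. Write $g=g_{X,\Lambda}$. With $x=m+u/2$,
$$g(m+u)\overline{g(m)}=\Lambda^{-2k}\,e^{-\pi|u|^2/(2\Lambda^2)}\,e^{-2\pi|x|^2/\Lambda^2}\,e(x\cdot Xu).$$
Poisson summation in $m$ gives
$$\Theta_\Lambda(X)\le\sum_u\Big|\sum_m g(m+u)\overline{g(m)}\Big|\le\Lambda^{-k}\sum_{u,w\in\mathbb Z^k}e^{-\frac\pi2\left(\Lambda^{-2}|u|^2+\Lambda^2|Xu-w|^2\right)}\le\Lambda^{-k}\rho(\mathcal L),$$
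where
$$\mathcal L=\{\Lambda(Xu-w)+i\Lambda^{-1}u:\ u,w\in\mathbb Z^k\}.$$
This lattice has covolume $1$. Since $X$ is symmetric, $\omega$ takes the integer values $u\cdot w'-w\cdot u'$ on it.

Apply Lemma 2. Let $U$ and $W$ be the integer matrices whose columns are the $u$'s and $w$'s of $v_1,\dots,v_k$. The relations $\omega(v_j,v_l)=0$ say that $U^tW$ is symmetric. Put
$$E=\Lambda^2(XU-W),\qquad V=E+iU=\Lambda\,(v_1,\dots,v_k).$$
Then $V$ is invertible. Also $U^tE$ is symmetric, so $V^*V=E^tE+U^tU$. Thus
$$\Theta_\Lambda(X)\lesssim|\det V|^{-1},\qquad |Vz|^2=|Ez|^2+|Uz|^2\quad(z\in\mathbb C^k).\tag{4}$$

(a) In the same way, $|(W+iU)z|^2=|Wz|^2+|Uz|^2$. A common null vector of $U$ and $W$ would be a null vector of $V$, so $W+iU$ is invertible. Hence $t\mapsto\det(W+tU)$ is a nonzero polynomial of degree at most $k$. We can therefore choose $a\in\{k+1,\dots,2k+1\}$ such that $U_1=W+aU$ is invertible. Set
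$$A=X+aI,\qquad R=UU_1^{-1},\qquad Y=\Lambda^2(A^{-1}-R).$$
As $\|X\|\le k$, we have $I\le A\le(3k+1)I$. The rational matrix $R$ is symmetric because $U_1^tRU_1=U_1^tU$ is.

From $U_1=AU-\Lambda^{-2}E$ we get $YU_1=-A^{-1}E$, and so
$$(Y+iI)U_1=-A^{-1}E+i(AU-\Lambda^{-2}E).$$
By (4), it follows that $|(Y+iI)U_1z|\lesssim|Vz|$ for all $z\in\mathbb C^k$. So $(Y+iI)U_1V^{-1}$ has bounded norm, and hence bounded determinant. Using (3),
$$h(R,Y)\le|\det U_1|\,|\det(Y+iI)|\lesssim|\det V|.$$
With (4), this proves (a).

(b) Suppose first that $U$ is singular. Then the matrix $R$ in (a) annihilates a unit vector $z$. Hence $h(R,Y)\ge|Yz|=\Lambda^2|A^{-1}z|\gtrsim\Lambda^2$, and (a) gives $\Theta_\Lambda(X)\lesssim\Lambda^{-2}$.

If $U$ is invertible, then $R_0=WU^{-1}$ is rational and symmetric. With $Y_0=\Lambda^2(X-R_0)$ we have $V=(Y_0+iI)U$. By (3) and the assumption $X\notin\mathfrak M_\Lambda$,
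$$|\det V|\ge h(R_0,Y_0)>\Lambda^{1/2}.$$
Now use (4). $\square$

**Corollary 4 (minor arcs).** *For every $\sigma>k+1$ there is $\varepsilon>0$ such that, for all $\Lambda\ge1$,*
$$\Lambda^{2\kappa}\int_{\Omega\setminus\mathfrak M_\Lambda}\Theta_\Lambda(X)^\sigma\,dX\lesssim\Lambda^{-\varepsilon}.$$

*Proof.* Fix $s$ with $k+1<s<\sigma$. For each of the $k+1$ values of $a$, the map $X\mapsto X'=(X+aI)^{-1}$ sends $\Omega$ injectively into $\Omega$, since $\|X'\|\le1$. Its Jacobian has modulus $\det(X+aI)^{-k-1}\gtrsim1$. By Lemma 3(a), this change of variables, and unfolding,
$$\int_\Omega\Theta_\Lambda^s\,dX\lesssim\int_\Omega\sum_{R\in\mathrm{Sym}(\mathbb Q)}h\big(R,\Lambda^2(X'-R)\big)^{-s}\,dX'=\Lambda^{-2\kappa}\sum_{R\in\mathcal R}\int_{\mathrm{Sym}}h(R,Y)^{-s}\,dY .$$
This is $O(\Lambda^{-2\kappa})$ by Lemma 1. Off $\mathfrak M_\Lambda$, the remaining factor $\Theta_\Lambda^{\sigma-s}$ is $O(\Lambda^{-(\sigma-s)/2})$ by Lemma 3(b). $\square$

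## 4. One major arc at all scales

Fix $R\in\mathcal R$ and $Y\in\mathrm{Sym}$. Write $h=h(R,Y)$ and $K_\Lambda=G_{R+\Lambda^{-2}Y,\Lambda}$. From now on, sums and suprema over $\Lambda$ run over $\Lambda\in\{1,2,4,\dots\}$. Define
$$\mathcal M_{R,Y}f=\sup_{\Lambda\ge h^2}|K_\Lambda*f|.$$

**Lemma 5.** $\ \|\mathcal M_{R,Y}f\|_2\lesssim h^{-d/2}\log(2h)\,\|f\|_2$.

*Proof.* We have
$$K_\Lambda(M)=\chi(M)\,\Lambda^{-D}\phi(M/\Lambda),\qquad \chi(M)=e^{\pi i\operatorname{tr}(MRM^t)},\qquad\phi(M)=e^{-\pi\operatorname{tr}(M(I-iY)M^t)}.$$

The function $\chi$ has period $q=2\delta(R)\le2h$ in each entry. Its Fourier coefficients are $\gamma_R(b)=\mathbb E_M\,\chi(M)e(-b\cdot M)$ for $b\in q^{-1}\mathbb Z^D$, where $\mathbb E$ is the average modulo $q$. Differencing gives
$$|\gamma_R(b)|^2\le\mathbb E_{N}\big|\mathbb E_M\,e(\operatorname{tr}(MRN^t))\big|=\delta(R)^{-d},$$
because the inner average is $1$ if all rows of $N$ lie in $L_R$, and $0$ otherwise.

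The Fourier transform of the Gaussian $\phi$ on $\mathbb R^D$ is $c(Y)\psi_Y$, where
$$c(Y)=\int\phi,\qquad|c(Y)|=|\det(Y+iI)|^{-d/2},\qquad\psi_Y(\eta)=e^{-\pi\operatorname{tr}(\eta(I-iY)^{-1}\eta^t)}.$$
The matrix $(I-iY)^{-1}$ has norm at most $1$ and real part $(I+Y^2)^{-1}\ge h^{-2}I$. Therefore both $\psi=\psi_Y$ and $\psi=\psi_0$ satisfy
$$|\psi(\eta)-1|\le\pi|\eta|^2,\qquad|\psi(\eta)|\le e^{-\pi|\eta|^2/h^2}.\tag{5}$$

We compare $K_\Lambda$ with the positive kernel
$$P_\Lambda(M)=(q/\Lambda)^D\,e^{-\pi|M|^2/\Lambda^2}\,\mathbf 1_{q\mathbb Z^D}(M).$$
By Poisson summation,
$$\hat K_\Lambda(\xi)=c(Y)\sum_{b\in q^{-1}\mathbb Z^D}\gamma_R(b)\,\psi_Y(\Lambda(\xi-b)),\qquad\hat P_\Lambda(\xi)=\sum_{b\in q^{-1}\mathbb Z^D}\psi_0(\Lambda(\xi-b)).$$
Let $b_\xi$ be a point of $q^{-1}\mathbb Z^D$ nearest to $\xi$. Put $\eta=\xi-b_\xi$ and $\mu(\xi)=c(Y)\gamma_R(b_\xi)$. Then $\mu$ is a multiplier on $\mathbb T^D$ with $|\mu|\le h^{-d/2}$.

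For $b=b_\xi+j/q$ we have $|\xi-b|\ge|j|/(2q)\ge|j|/(4h)$. Also $\sum_{j\ne0}e^{-\pi\Lambda^2|j|^2/(16h^4)}\lesssim h^2/\Lambda$ for real $\Lambda\ge h^2$. For such $\Lambda$, (5) thus gives
$$\hat K_\Lambda(\xi)=\mu(\xi)\psi_Y(\Lambda\eta)+O\Big(h^{-d/2}\frac{h^2}\Lambda\Big),\qquad\hat P_\Lambda(\xi)=\psi_0(\Lambda\eta)+O\Big(\frac{h^2}\Lambda\Big).\tag{6}$$
By (5) again, $|\psi_Y(\Lambda\eta)-\psi_0(\Lambda\eta)|\lesssim\min(t,1,h/t)$, where $t=\Lambda|\eta|$. Summing over dyadic $\Lambda$, we obtain, uniformly in $\xi$,
$$\sum_{\Lambda\ge h^2}\big|\hat K_\Lambda(\xi)-\mu(\xi)\hat P_\Lambda(\xi)\big|\lesssim h^{-d/2}\log(2h).\tag{7}$$

Define $F$ by $\hat F=\mu\hat f$. Then
$$\mathcal M_{R,Y}f\le\sup_{\Lambda\ge h^2}|P_\Lambda*F|+\Big(\sum_{\Lambda\ge h^2}|K_\Lambda*f-P_\Lambda*F|^2\Big)^{1/2}.$$
The second term satisfies the required bound by Plancherel and (7). On each coset of $q\mathbb Z^D$, identified with $\mathbb Z^D$, convolution with $P_\Lambda$ is a Gaussian average of width $\Lambda/q\ge1/2$. So the first term is dominated by the Hardy–Littlewood maximal function of $F$ on that coset, with a constant independent of $q$. Its norm is therefore $\lesssim\|F\|_2\le h^{-d/2}\|f\|_2$. $\square$

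## 5. Proof of the Theorem

Orthogonality of characters on $\Omega$ gives, for every $\Lambda\ge1$,
$$\mathbf 1_{S_n}(M)=2^{-\kappa}\Lambda^{D}e^{\pi n\operatorname{tr}(T)/\Lambda^2}\int_\Omega G_{X,\Lambda}(M)\,e^{-\pi in\operatorname{tr}(XT)}\,dX.\tag{8}$$
Given $n$, take the dyadic $\Lambda$ with $\Lambda^2\le n<4\Lambda^2$. Since $S_n=-S_n$, (1) and (8) yield
$$|B_nf|\lesssim\Lambda^{2\kappa}\int_\Omega|G_{X,\Lambda}*f|\,dX .$$
On $\Omega\cap\mathfrak M_\Lambda$, use periodicity and substitute $X=R+\Lambda^{-2}Y$ with $R\in\mathcal R$, so that $\Lambda^{2\kappa}dX=dY$. This gives the pointwise bound
$$\sup_n|B_nf|\lesssim\sum_\Lambda\Lambda^{2\kappa}\int_{\Omega\setminus\mathfrak M_\Lambda}|G_{X,\Lambda}*f|\,dX+\sum_{R\in\mathcal R}\int_{\mathrm{Sym}}\mathcal M_{R,Y}f\,dY.\tag{9}$$

Take $\ell^2$ norms and apply Minkowski's integral inequality. By (2), Corollary 4 with $\sigma=d/2$, and Lemma 5,
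$$\Big\|\sup_n|B_nf|\Big\|_2\lesssim\Big(\sum_\Lambda\Lambda^{-\varepsilon}+\sum_{R\in\mathcal R}\int_{\mathrm{Sym}}\frac{\log(2h(R,Y))}{h(R,Y)^{d/2}}\,dY\Big)\|f\|_2 .$$
The bracket is finite by Lemma 1, since $d/2>k+1$. This proves the $\ell^2$ inequality.

Now let $d/(d-k-1)<p<2$ and put $\sigma=d(1-1/p)$, so that $\sigma>k+1$. The kernel $|G_{X,\Lambda}|$ is a normalised Gaussian independent of $X$. Hence $\|G_{X,\Lambda}\|_1\lesssim1$, and $\mathcal M_{R,Y}$ is of weak type $(1,1)$ uniformly in $R$ and $Y$. Interpolating these bounds with (2) and Lemma 5, by the Riesz–Thorin and Marcinkiewicz theorems respectively, gives
$$\|G_{X,\Lambda}*f\|_p\lesssim\Theta_\Lambda(X)^\sigma\|f\|_p,\qquad\|\mathcal M_{R,Y}f\|_p\lesssim h^{-\sigma}\log(2h)\,\|f\|_p .$$
We conclude from (9) exactly as before. For $p>2$, interpolate with the trivial $\ell^\infty$ bound. $\blacksquare$

## Appendix. The classical lower bound (1)

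This appendix uses only Sections 2–4 and the identity (8), none of which depends on (1). It suffices to treat large $n$. Here $p$ denotes a prime.

**The asymptotic formula.** Take $\Lambda=\sqrt n>4$. Each point of $\mathfrak M_\Lambda$ then has a unique representation $R+\Lambda^{-2}Y$ with $h^2\le\Lambda$. Indeed, two representations with $R\ne R'$ would give
$$\Lambda^{-1}\le\frac1{\delta(R)\delta(R')}\le\|R-R'\|=\Lambda^{-2}\|Y-Y'\|\le2\Lambda^{-3/2},$$
which is false for $\Lambda>4$.

Sum (8) over $M$. Use Corollary 4 on the minor arcs and (6) at $\xi=0$ on the major arcs, and then remove the restriction $h^2\le\Lambda$. After normalisation, the total error is
$$\lesssim\Lambda^{-\varepsilon}+\sum_{R\in\mathcal R}\int_{\mathrm{Sym}} h^{-d/2}\min(1,h^2/\Lambda)\,dY,$$
which tends to $0$ by Lemma 1 and dominated convergence. Thus
$$n^{\kappa-D/2}|S_n|=2^{-\kappa}e^{\pi\operatorname{tr}T}\,\mathfrak J\,\mathfrak S(nT)+o(1),$$
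where
$$\mathfrak J=\int_{\mathrm{Sym}}c(Y)e^{-\pi i\operatorname{tr}(YT)}\,dY,\qquad\mathfrak S(S)=\sum_{R\in\mathcal R}\gamma_R(0)e^{-\pi i\operatorname{tr}(RS)}.$$
Both converge absolutely by Lemma 1. It remains to show that $\mathfrak J>0$ and that $\mathfrak S(S)\gtrsim1$ on $\mathrm{Sym}(\mathbb Z)$.

**The singular integral.** The function $c$ is the characteristic function of $M^tM$ when $M\in\mathbb R^{d\times k}$ has density $e^{-\pi|M|^2}$. By Fourier inversion, $M^tM$ has a continuous density, and $\mathfrak J$ is a positive multiple of its value at $T$. The map $M\mapsto M^tM$ is a submersion at every matrix of rank $k$, in particular at $(y_1,\dots,y_k)$. So this value is positive.

**The singular series.** Write $R=2Q$ with $Q\in\mathrm{Sym}(\mathbb Q)/\mathrm{Sym}(\mathbb Z)$. The corresponding term of $\mathfrak S(S)$ is $\mathbb E_M\,e(\operatorname{tr}(Q(M^tM-S)))$. The Chinese remainder theorem gives $\mathfrak S=\prod_p\sigma_p$, where $\sigma_p$ is the subsum over those $Q$ whose denominators are powers of $p$. Absolute convergence gives $\sum_p\|\sigma_p-1\|_\infty<\infty$. So it is enough to bound each $\sigma_p$ below by a positive constant.

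As $Q$ runs through this subsum, $S\mapsto e(\operatorname{tr}(QS))$ runs through each character of the compact group $\mathrm{Sym}(\mathbb Z_p)$ the same finite number of times. Hence $\sigma_p$ is continuous on $\mathrm{Sym}(\mathbb Z_p)$, and it is a positive multiple of the density of $M^tM$ for uniformly distributed $M\in\mathbb Z_p^{d\times k}$. By compactness and the same submersion argument, it suffices to prove the following.

*Claim. Every $S\in\mathrm{Sym}(\mathbb Z_p)$ equals $M^tM$ for some $M\in\mathbb Z_p^{d\times k}$ of rank $k$.*

We may assume $d=2k+3$, since we can add zero rows. Every quadratic form in at least five variables over $\mathbb Q_p$ is isotropic [Se, Ch. IV, Theorem 6]. Splitting off $k$ hyperbolic planes, we find a $k$-dimensional subspace of $\mathbb Q_p^d$ on which the dot product vanishes. Let the columns of $H$ be a basis of its intersection with $\mathbb Z_p^d$. Then $H^tH=0$, and the columns of $H$ are independent modulo $p$. When $p=2$, the vector $\mathbf 1=(1,\dots,1)$ is independent of them modulo $2$, because $\mathbf 1\cdot\mathbf 1=d$ is odd.

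We can therefore find $F\in\mathbb Z_p^{d\times k}$ with $H^tF=I$ and, if $p=2$, also with $\mathbf 1^tF=(S_{11},\dots,S_{kk})$. Since $x^2\equiv x\pmod 2$, the diagonal of $S-F^tF$ lies in $2\mathbb Z_p$; for odd $p$ this is automatic. So $S-F^tF=N+N^t$ for some $N\in\mathbb Z_p^{k\times k}$. The matrix $M=F+HN$ satisfies $M^tM=S$, and it has rank $k$ because $H^tM=I$. This proves the claim, and with it (1). $\square$
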